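\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\P}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\ELL}{{\bf L}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wg}{\wedge}
\newcommand{\ssig}{\{\sigma_\nu\}}
\newcommand{\hl}{\hat\ell}
\newcommand{\hs}{\hat\sigma}

\title{A short proof of Kato's theorem on\\ odd dimensional Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Kato attached to each type $\ELL$ subgroup of $\PGL_{2n+2}(\C)$ a canonical
dense open subset of $\P^{2n+1}$ on which it acts properly discontinuously.
We prove this theorem, and the convergence property that accompanies it,
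using only the exterior product and the extraction of convergent subsequences.
The limit set turns out to be the accumulation set of the orbit of a single
$n$-plane. At the end we show by an example that a properly discontinuous
action on a large domain need not be of type $\ELL$.\footnote{keywords:
Kleinian group, limit set, Pl\"ucker vector, large domain}
\end{abstract}

\section{Introduction}
The limit set of a Kleinian group $\Gamma\subset\PGL_2(\C)$ is the set where the
orbit of any one ordinary point accumulates. It is closed and nowhere dense, and
$\Gamma$ acts properly discontinuously on its complement \cite{Maskit}.
In higher dimensions, removing the accumulation points of an orbit is usually
not enough to obtain a Hausdorff quotient.

Kato \cite{Ka} found a substitute in $\P^{2n+1}$, $n\geq1$; see \cite{Ka10} for
his earlier study of $\P^3$. He replaces points by {\em $n$-planes}, that is,
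projective subspaces of dimension $n$. A discrete group
$\Gamma\subset\PGL_{2n+2}(\C)$ has certain {\em limit $n$-planes}
(Definition \ref{limitplane}). Their union is written $\Lambda(\Gamma)$, and its
complement $\Omega(\Gamma)$. A domain containing an $n$-plane is called
{\em large}, and $\Gamma$ is {\em of type $\ELL$} when $\Omega(\Gamma)$ contains
a large domain. The main theorem of \cite{Ka} is part (3) of the following
statement, and parts (1) and (2) are the results on which it rests there.

\begin{thm}[{\cite[Theorems 4.3, 4.5, 4.6]{Ka}}]\label{main}
Let $\Gamma\subset\PGL_{2n+2}(\C)$ be of type $\ELL$.
\begin{enumerate}
\item[(1)] Any sequence of distinct elements of $\Gamma$ has a subsequence which,
for some limit $n$-planes $\ell_I$ and $\ell_K$, converges to $\ell_I$ uniformly
on compact subsets of $\P^{2n+1}\setminus\ell_K$.
\item[(2)] $\Lambda(\Gamma)$ is closed, nowhere dense and $\Gamma$-invariant.
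\item[(3)] $\Gamma$ acts properly discontinuously on $\Omega(\Gamma)$.
\end{enumerate}
\end{thm}

Kato studies limits of normalized $(n+1)$-st exterior powers. He shows that they
have rank one by a dimension count for algebraic families of $n$-planes and a
connectedness argument on the Grassmannian. He then obtains (1) from a
convergence theorem of Myrberg, (2) by a diagonal argument on a sequence of
sequences, and (3) from (1).

The other known approach to such statements is the Cartan decomposition.
Kapovich, Leeb and Porti \cite[\S6.4]{KLP} use it to construct domains of proper
discontinuity for arbitrary discrete groups acting on flag manifolds, and Cano,
L\'opez-Flores, Seade and Shaw \cite{CLSS1,CLSS2} use it to compute all limits of
$\sigma_\nu(x_\nu)$ for convergent $x_\nu$. To reach Theorem \ref{main} in this
way, one sorts sequences according to which ratios of singular values diverge,
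finds these limits in each case, expresses the limit $n$-planes in the same
terms, and shows that type $\ELL$ forces the middle ratio to diverge.

The proof given here needs no algebraic geometry, no matrix decomposition and no
classification of sequences. Its main step, Proposition \ref{key}, is a passage
to the limit in the identity $v\wg v=0$. This gives the finiteness asserted in
(3) at once, for every discrete group, without (1) or the rank one property.
The rank one property is checked on a basis. Part (2) follows from the classical
description of the limit set, with an $n$-plane in place of the ordinary point.

We take from Kato the wedge pairing and the fact that the adjoint of a limit is
a limit of the inverses \cite[Theorem 3.2]{Ka}; both are proved again below.
Limits of normalized matrices go back to Myrberg \cite{My}. Testing properness on
pairs $x_\nu\to x$, $\sigma_\nu(x_\nu)\to y$ is standard \cite{Fr,KLP}.

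Sections 2--4 contain the whole proof of Theorem \ref{main}. Section 2 recalls
Pl\"ucker vectors, section 3 treats a single sequence, and section 4 treats the
group. The last two sections concern an application,
\cite[Theorem 5.5]{Ka}, which says that a large domain covering a compact
manifold is a component of $\Omega(\Gamma)$ for some $\Gamma$ of type $\ELL$.
We obtain this only under an additional hypothesis (section 5). Its proof in
\cite{Ka} uses Proposition 5.1 of that paper, to which section 6 gives a
counterexample. Theorem \ref{main} is not affected.

\bigskip\noindent
{\bf Notation}
\begin{itemize}
\item $V=\C^{2n+2}$, with standard basis $e_0,\dots,e_{2n+1}$, and
$E=\bigwedge^{n+1}V$.
\item $[v]$: the point of projective space defined by a non-zero vector $v$.
\item An action is {\em properly discontinuous} if each compact set $M$ meets
$\sigma(M)$ for only finitely many elements $\sigma$ of the group.
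\end{itemize}

\section{The Grassmannian of $n$-planes}
If an $n$-plane $\ell$ is spanned by $[v_0],\dots,[v_n]$, we call
$\hl=v_0\wg\dots\wg v_n\in E$ a {\em Pl\"ucker vector} of $\ell$. It is unique up
to a non-zero factor. Any basis $f_0,\dots,f_{2n+1}$ of $V$ gives a basis of $E$
made of the Pl\"ucker vectors $f_J=\bigwedge_{j\in J}f_j$, $\#J=n+1$.
Define a non-degenerate bilinear form $Q$ on $E$ by
\[ w\wg w'=Q(w,w')\,e_0\wg\dots\wg e_{2n+1}. \]
We use the following familiar facts.
\begin{enumerate}
\item[(P1)] The map $\ell\mapsto[\hl]$ embeds the compact Grassmannian of
$n$-planes in $\P(E)$.
\item[(P2)] $[v]\in\ell$ if and only if $v\wg\hl=0$. In that case $\hl=v\wg u$ for
some $u\in\bigwedge^nV$.
\item[(P3)] $\ell\cap\ell'=\emptyset$ if and only if $Q(\hl,\hl')\neq0$.
\item[(P4)] A point outside an $n$-plane $\ell'$ lies on an $n$-plane disjoint
from $\ell'$.
\end{enumerate}

The adjoint $T^*$ of an endomorphism $T$ of $E$ is defined by
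$Q(Tw,w')=Q(w,T^*w')$. The map $T\mapsto T^*$ is linear and injective.
For $\sigma\in\PGL_{2n+2}(\C)$, choose a representative $\tilde\sigma\in\SL(V)$
and put $\hs=\bigwedge^{n+1}\tilde\sigma$. Then $\hs\hl$ is a Pl\"ucker vector of
$\sigma(\ell)$. Since $\det\tilde\sigma=1$, the map $\hs$ preserves $Q$, so that
\begin{equation}\label{adj}
\hs^*=\hs^{-1}.
\end{equation}

\section{Limits of sequences of transformations}
In this section $\Gamma$ is any discrete subgroup of $\PGL_{2n+2}(\C)$.

\begin{definition}\label{limitplane}
Let $\ssig$ be a sequence of distinct elements of $\Gamma$. A non-zero
endomorphism of $E$ of the form $T=\lim_\nu c_\nu\hs_\nu$, $c_\nu\in\C^*$, is
called a {\em limit map} of $\ssig$, and also of $\Gamma$. An $n$-plane $\ell$ is a
{\em limit $n$-plane} of $\Gamma$ if $\hl$ lies in the image of a limit map of
$\Gamma$.
\end{definition}

Taking $c_\nu=\|\hs_\nu\|^{-1}$, we see that every sequence of distinct elements
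has a subsequence with a limit map. Kato asks in addition that suitably
normalized representatives of the $\sigma_\nu$ themselves converge. This holds
on a subsequence, which has the same $T$, so the limit $n$-planes above are
exactly his.

\begin{lem}\label{basic}
Let $T$ be a limit map of $\ssig$.
\begin{enumerate}
\item[(i)] If $T\hl\neq0$, then $T\hl$ is a Pl\"ucker vector of a limit $n$-plane,
which we denote by $T(\ell)$, and $\sigma_\nu(\ell)\to T(\ell)$.
\item[(ii)] $T^*$ is a limit map of $\{\sigma_\nu^{-1}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $[\hs_\nu\hl]\to[T\hl]$, so (i) follows from (P1). By (\ref{adj}),
$c_\nu\hs_\nu^{-1}\to T^*\neq0$, which is (ii).
\end{proof}

\begin{prop}\label{key}
Let $T$ be a limit map of $\ssig$. There is a limit $n$-plane $\ell_K$ with the
following properties.
\begin{enumerate}
\item[(i)] $T\hl\neq0$ for every $n$-plane $\ell$ disjoint from $\ell_K$.
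\item[(ii)] If $x_\nu\to x\notin\ell_K$ and $\sigma_\nu(x_\nu)\to y$ along a
subsequence, then $y$ lies on a limit $n$-plane of the form $T(\ell)$.
\end{enumerate}
\end{prop}
\begin{proof}
Pl\"ucker vectors span $E$, so one of them, say $b$, has $T^*b\neq0$. By Lemma
\ref{basic}, $T^*b$ is a Pl\"ucker vector of a limit $n$-plane $\ell_K$. If
$\ell\cap\ell_K=\emptyset$, then $Q(T\hl,b)=Q(\hl,T^*b)\neq0$ by (P3). This
proves (i).

For (ii), take an $n$-plane $\ell$ through $x$ disjoint from $\ell_K$. Choose
vectors $v_\nu\to v$ and $v'_\nu\to v'$ representing $x_\nu\to x$ and
$\sigma_\nu(x_\nu)\to y$, and write $\hl=v\wg u$. As $v'_\nu$ is proportional to
$\tilde\sigma_\nu v_\nu$,
\[ v'_\nu\wg c_\nu\hs_\nu(v_\nu\wg u)=0 . \]
In the limit $v'\wg T\hl=0$. By (i) and (P2), this says that $y\in T(\ell)$.
\end{proof}

\section{Discontinuous groups of type $\ELL$}
Of the type $\ELL$ condition we shall use only that $\Omega(\Gamma)$ contains an
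$n$-plane. Whenever $\Gamma$ is of type $\ELL$, we fix such an $n$-plane $P$.
It is disjoint from every limit $n$-plane.

\begin{prop}\label{rankone}
Every limit map $T$ of a type $\ELL$ group has rank one.
\end{prop}
\begin{proof}
Put $r=T^*\hat P$. If $T\hl\neq0$, the limit $n$-plane $T(\ell)$ misses $P$. Thus,
by (P3),
\begin{equation}\label{test}
T\hl\neq0\quad\Longrightarrow\quad Q(\hl,r)=Q(T\hl,\hat P)\neq0 .
\end{equation}
Since $T\neq0$, we get $r\neq0$, and $r$ is a Pl\"ucker vector by Lemma
\ref{basic}. Choose a basis $f_0,\dots,f_{2n+1}$ of $V$ with
$r=f_{n+1}\wg\dots\wg f_{2n+1}$. Then $Q(f_J,r)=0$ for all $J\neq\{0,\dots,n\}$.
By (\ref{test}), $T$ annihilates all the basis vectors $f_J$ but one.
\end{proof}

\begin{thm}\label{conv}
Let $\Gamma$ be of type $\ELL$. Any sequence of distinct elements of $\Gamma$ has a
subsequence $\ssig$ for which there are limit $n$-planes $\ell_I$, $\ell_K$ with
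the following property. For each compact $M\subset\P^{2n+1}\setminus\ell_K$ and
each open $W\supset\ell_I$, we have $\sigma_\nu(M)\subset W$ for all large $\nu$.
\end{thm}
\begin{proof}
Take a subsequence with a limit map $T$, and let $\ell_K$ be as in Proposition
\ref{key}. By Proposition \ref{rankone}, all the $n$-planes $T(\ell)$ are one and
the same; call it $\ell_I$. If the property failed, then along a further
subsequence we would have $x_\nu\to x\in M$ and $\sigma_\nu(x_\nu)\to y\notin W$.
This contradicts Proposition \ref{key}(ii).
\end{proof}

\begin{thm}\label{closed}
For a type $\ELL$ group $\Gamma$,
\begin{equation}\label{orbit}
\Lambda(\Gamma)=\bigcap_{F\subset\Gamma\ \mathrm{finite}}\
\overline{\bigcup_{\sigma\in\Gamma\setminus F}\sigma(P)} .
\end{equation}
In particular, $\Lambda(\Gamma)$ is closed, $\Gamma$-invariant and nowhere dense.
\end{thm}
\begin{proof}
The right-hand side consists of the limits $y=\lim_\nu\sigma_\nu(x_\nu)$ with
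$x_\nu\in P$ and distinct $\sigma_\nu\in\Gamma$. Given such a $y$, we may assume
that $x_\nu\to x\in P$ and that $\ssig$ has a limit map. Since $x$ is on no limit
$n$-plane, Proposition \ref{key}(ii) gives $y\in\Lambda(\Gamma)$.

Conversely, let $\hl$ be in the image of a limit map $T$ of $\ssig$. Proposition
\ref{key}(i) gives $T\hat P\neq0$, and then $T(P)=\ell$ because $T$ has rank one.
Hence $\sigma_\nu(P)\to\ell$, and every point of $\ell$ belongs to the right-hand
side.

The right-hand side of (\ref{orbit}) is visibly closed and invariant. Therefore
all the $\sigma(P)$ lie in $\Omega(\Gamma)$, and (\ref{orbit}) shows that
$\Omega(\Gamma)$ is dense.
\end{proof}

\begin{thm}\label{proper}
For any discrete group $\Gamma\subset\PGL_{2n+2}(\C)$, a compact set
$M\subset\Omega(\Gamma)$ meets $\sigma(M)$ for only finitely many
$\sigma\in\Gamma$.
\end{thm}
\begin{proof}
Otherwise there are distinct $\sigma_\nu\in\Gamma$ and points $x_\nu\in M$ with
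$\sigma_\nu(x_\nu)\in M$. We may assume that $x_\nu\to x\in M$, that
$\sigma_\nu(x_\nu)\to y\in M$, and that $\ssig$ has a limit map. By Proposition
\ref{key}(ii), one of $x$, $y$ lies on a limit $n$-plane, which is impossible.
\end{proof}

Theorems \ref{conv}, \ref{closed} and \ref{proper} give parts (1), (2) and (3) of
Theorem \ref{main}, whose proof is now complete.

\section{Actions on large domains}
We next compare $\Omega(\Gamma)$ with other large domains on which $\Gamma$ acts.
Under hypothesis (a) below, the argument is essentially the one in
\cite[Theorem 5.5]{Ka}. Hypothesis (b) holds, for instance, when $\partial D$ has
vanishing $(2n+2)$-dimensional Hausdorff measure.

\begin{thm}\label{large}
Let $\Gamma\subset\PGL_{2n+2}(\C)$ preserve a large domain $D$ and act properly
discontinuously on it. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Gamma$ is of type $\ELL$.
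\item[(b)] $\partial D$ contains no non-empty open subset of a projective subspace
of dimension $n+1$.
\end{enumerate}
Then $\Gamma$ is of type $\ELL$ and $D\subset\Omega(\Gamma)$. If moreover $D/\Gamma$
is compact, then $D$ is a connected component of $\Omega(\Gamma)$.
\end{thm}
\begin{proof}
Proper discontinuity implies that $\Gamma$ is discrete. Let $T$ be a limit map of
a sequence $\ssig$ in $\Gamma$. Let $U\subset V^{n+1}$ be the set of tuples
$(v_0,\dots,v_n)$ which span an $n$-plane $\ell\subset D$ with $T\hl\neq0$. It is
open. It is non-empty, because the polynomial map $T(v_0\wg\dots\wg v_n)$ cannot
vanish on a non-empty open set. For such an $\ell$ we have
$\sigma_\nu(\ell)\to T(\ell)$, and proper discontinuity gives
\begin{equation}\label{bdry}
T(\ell)\subset\partial D .
\end{equation}
So if every $T$ has rank one, then $\Lambda(\Gamma)\subset\partial D$, and the first
assertion follows. In case (a), this is Proposition \ref{rankone}.

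In case (b), fix a tuple in $U$, an index $j$ and a vector $v\in V$. Replacing
$v_j$ by $v_j+tv$, $|t|<\varepsilon$, we stay in $U$ and obtain $n$-planes $\ell_t$
with $\hl_t=w+tw'$. They lie in one projective subspace $H$ of dimension $n+1$.
Passing to a subsequence, let $\sigma_\nu(H)\to\P(V')$, where $\dim V'=n+2$. Then
$T(\ell_t)\subset\P(V')$ for all these $t$, so $Tw$ and $Tw'$ belong to
$\bigwedge^{n+1}V'$. The exterior product identifies this space with the dual of
$V'$. Thus $Tw$ and $Tw'$ become linear forms $\varphi\neq0$ and $\psi$, and
$T(\ell_t)=\{\varphi+t\psi=0\}$ by (P2). If $\varphi$ and $\psi$ were independent,
these $n$-planes would cover the non-empty open set
$\{|\varphi|<\varepsilon|\psi|\}$ of $\P(V')$, contrary to (\ref{bdry}) and (b).
Hence $Tw'\in\C\,Tw$.

It follows that the map $[T(v_0\wg\dots\wg v_n)]$ from $U$ to $\P(E)$ has zero
derivative, and is locally constant. The polynomial map $T(v_0\wg\dots\wg v_n)$
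therefore takes its values in one line of $E$, first on an open set and then
everywhere. So $T$ has rank one.

Finally, suppose that $D=\bigcup_\sigma\sigma(M)$ with $M$ compact. By Theorems
\ref{closed} and \ref{proper}, the sets $\sigma(M)$ form a locally finite family in
the open set $\Omega(\Gamma)$. Hence the domain $D$ is closed in $\Omega(\Gamma)$,
and is a component of it.
\end{proof}

\section{An example}
According to \cite[Proposition 5.1]{Ka}, a torsion free group acting properly
discontinuously on a large domain is of type $\ELL$. The argument there produces a
neighborhood of an $n$-plane which is disjoint from its other translates. This
does not suffice, as the following example in $\P^3$ shows.

Let $\Gamma$ be generated by $\sigma=\mathrm{diag}(2,1,1,1/2)$, and put
$D=\P^3\setminus(A\cup B)$, where
\[ A=\{z_0=0,\ |z_1|\leq|z_2|\},\qquad B=\{z_3=0,\ |z_2|\leq|z_1|\}. \]

\begin{prop}
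$D$ is an invariant large domain on which the infinite cyclic group $\Gamma$ acts
properly discontinuously, but $\Gamma$ is not of type $\ELL$.
\end{prop}
\begin{proof}
The set $D$ is open and invariant. It is connected, since it contains the
connected dense set $\{z_0z_3\neq0\}$, and it contains the line $\{[s:t:s:t]\}$.

If the action were not properly discontinuous, there would be $a_\nu\to a\in D$
with $b_\nu=\sigma^{k_\nu}(a_\nu)\to b\in D$ and $|k_\nu|\to\infty$. Exchanging
$a_\nu$ and $b_\nu$ if necessary, assume that $k_\nu\to+\infty$. As
$a\neq[0:0:0:1]$, we have $z_3=0$ at $b$, and so $|z_2|>|z_1|$ at $b$. As
$b\neq[1:0:0:0]$, we have $z_0=0$ at $a$, and so $|z_1|>|z_2|$ at $a$. But $\sigma$
preserves the open set $\{|z_1|>|z_2|\}$, so $b$ is in its closure. This is a
contradiction.

On the other hand, $2^{-k}\hs^k$ converges, as $k\to+\infty$, to the coordinate
projection onto the span of $e_0\wg e_1$ and $e_0\wg e_2$. Every non-zero vector
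$e_0\wg(se_1+te_2)$ thus defines a limit line. These lines fill the plane
$\{z_3=0\}$, which meets every line of $\P^3$. Hence $\Omega(\Gamma)$ contains no
line.
\end{proof}

Here $D/\Gamma$ is not compact: as $\varepsilon\to0$, the orbits of the points
$[\varepsilon:1:1:\varepsilon]$ accumulate only on
$\{z_0z_3=0,\ |z_1|=|z_2|\}\subset A\cup B$. The example therefore does not refute
\cite[Theorem 5.5]{Ka}. We do not know whether compactness of $D/\Gamma$ can
replace the hypotheses (a) and (b) in Theorem \ref{large}.

\end{document}
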